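\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\crys}{crys}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainlemma}[mainthm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
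\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainrmk}[mainthm]{Remark}

\title[The crystalline cohomology of smooth projective covers]{The crystalline cohomology of smooth projective covers: \\ failure of splitting over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integral splitting theorem of Abouzaid--McLean--Smith, for smooth projective families over the projective line, fails for crystalline cohomology in every positive characteristic. More generally, every smooth projective variety in characteristic $p$ is the base of a smooth projective family with connected fibers that kills $H^j(\Omega^i)$ for all $i,j\ge 1$, and of one that makes all crystalline Chern classes divisible by a given power of $p$.
\end{abstract}
\maketitle

\section{Introduction}

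The Leray spectral sequence of a smooth projective family over the complex projective line degenerates with integral coefficients, and with finite coefficients. This theorem of Abouzaid, McLean and Smith \cite{AMS} is a statement in algebraic geometry, but its proof is symplectic and gives no indication of what happens in characteristic $p$. In this paper we answer the question for crystalline cohomology. The theorem fails, for every $p$ and by an arbitrarily large power of $p$. We deduce this from a general result: over any smooth projective base, a large and explicit part of Hodge and crystalline cohomology dies on the total space of some smooth projective family.

\subsection{Background}
Let $f: X \ra \PP^1_\C$ be a smooth projective morphism with connected fibers $X_t$. Deligne \cite{Deligne} deduced from the hard Lefschetz theorem that the Leray spectral sequence of $f$ degenerates with rational coefficients. Building on the method of Lalonde--McDuff--Polterovich \cite{LMP}, the authors of \cite{AMS} proved that the integral cohomology splits:
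$$H^*(X,\Z) \cong H^*(X_t,\Z)\otimes H^*(\PP^1,\Z).$$
Their theorem has the following consequences.
\begin{itemize}[--]
\item The Leray spectral sequence with coefficients in $\Z/N$ degenerates. In particular, the map $f^*: H^2(\PP^1,\Z/N) \ra H^2(X,\Z/N)$ is injective.
\item The restriction map $H^*(X,\Z) \ra H^*(X_t,\Z)$ is surjective.
\end{itemize}
Bai--Pomerleano--Xu \cite{BPX} extended the splitting, with coefficients in any field, to stably rational bases. For families with singular fibers the integral invariant cycle theorem fails already over $\C$, see \cite{AGZ}.

From now on $k$ is an algebraically closed field of characteristic $p>0$. We put $W=W(k)$ and $W_n=W/p^n$. We write $H^*(S/W)$ and $H^*(S/W_n)$ for the crystalline cohomology of a smooth projective $k$-variety $S$, and $\varphi$ for its Frobenius. Thus $H^*(S/W_1)$ is de Rham cohomology. The pencils of supersingular abelian surfaces of Moret-Bailly \cite{MB} (see also \cite{RS}) show that the Hodge bundles of a smooth projective family over $\PP^1_k$ need not be constant. So the statement to test is the degeneration of the spectral sequence. These pencils have a section, so for them $f^*$ is injective.

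\subsection{Main results}
Let $f: X\ra \PP^1=\PP^1_k$ be smooth and projective. Its Leray spectral sequence modulo $p^n$ is
\begin{equation}\label{eq:leray}
E_2^{a,b} = H^a\big((\PP^1/W_n)_{\crys}, R^bf_{\crys*}\mO\big) \Longrightarrow H^{a+b}(X/W_n).
\end{equation}

\begin{mainthm}\label{mainthm:line}
For every prime $p$ and every $n\ge1$ there is a smooth projective morphism $f: X\ra \PP^1$ with connected fibers, of some relative dimension $d$, with the following properties.
\begin{enumerate}[(1)]
\item The map $f^*: H^2(\PP^1/W_n)\ra H^2(X/W_n)$ is zero. The differential $d_2: E_2^{0,1}\ra E_2^{2,0}\cong W_n$ of \eqref{eq:leray} is surjective.
\item For every $t\in\PP^1(k)$, the image of $H^{2d}(X/W)\ra H^{2d}(X_t/W)\cong W$ lies in $p^nW$.
\end{enumerate}
There is also a smooth projective morphism $Y\ra\PP^1$ with rational fibers and with a section, for which the differential $d_2: E_2^{0,3}\ra E_2^{2,2}$ is not killed by $p^{n-1}$.
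\end{mainthm}

The mechanism is not special to $\PP^1$. Fix a supersingular elliptic curve $E$ over $k$. We call $f: X\ra S$ a \emph{supersingular cover} if $f$ is smooth and projective, and there is a finite universal homeomorphism $X\ra E^M\times S$ over $S$ for some $M\ge0$. The fibers of such a cover are connected.

\begin{mainthm}\label{mainthm:hodge}
Let $V$ be a vector bundle on a smooth projective variety $S$. There is a supersingular cover $f: X\ra S$ such that
$$f^*: H^j(S,V\otimes\Omega^i_S)\lra H^j(X,f^*V\otimes\Omega^i_X)$$
is zero for all $i\ge1$ and $j\ge1$.
\end{mainthm}

In crystalline cohomology we determine exactly which classes can be killed.

\begin{mainthm}\label{mainthm:crys}
Let $S$ be a smooth projective variety, let $m\ge2$, and let $x\in H^m(S/W_n)$. Then $x$ vanishes on some supersingular cover of $S$ if and only if both of the following hold.
\begin{enumerate}[(a)]
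\item The class $x$ vanishes Zariski locally on $S$.
\item We have $\varphi^N(x)=0$ for some $N$.
\end{enumerate}
In particular, there is a supersingular cover $X\ra S$ such that all Chern classes of positive degree, of all vector bundles on $S$, become divisible by $p^n$ in $H^*(X/W)$.
\end{mainthm}

\begin{mainrmk}
Killing cohomology by finite or proper covers is a familiar theme in characteristic $p$, see Hochster--Huneke \cite{HH} and Bhatt \cite{Bhatt}. The classes in Theorems \ref{mainthm:hodge} and \ref{mainthm:crys} are killed by a power of Frobenius, which is not smooth. Those in Theorem \ref{mainthm:hodge} are also killed by Jouanolou's affine bundle \cite{Jou}, which is not proper. The content of the theorems is that the cover can be both smooth and projective. In characteristic $0$, pullback along such a cover is injective on Hodge and de Rham cohomology.
\end{mainrmk}

\begin{mainrmk}
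We do not settle the question with coefficients in $\Z/\ell^n$ for $\ell\neq p$. A supersingular cover has the \'etale topology of a product, so our examples say nothing about it. We also do not know whether $f^*\mO(1)$ can be divisible by $p$ in the Picard group of a smooth projective family over $\PP^1$.
\end{mainrmk}

\subsection{The construction of the covers}
Let $F$ be the absolute Frobenius, and let $B_S=F_*\mO_S/\mO_S$ be the vector bundle of locally exact $1$-forms. All the geometry in the paper is contained in the following lemma.

\begin{mainlemma}\label{mainlemma:B}
Let $V$ be a vector bundle on a smooth projective variety $S$, and let $j\ge1$. Every class in $H^j(S,V\otimes B_S)$ vanishes in $H^j(X,f^*V\otimes B_X)$ for some supersingular cover $f: X\ra S$.
\end{mainlemma}

To kill such a class, one would like to adjoin $p$-th roots of certain local functions $h_a$ on $S$. We adjoin instead the $p$-th roots of $\sum_b u_{ab}^pg_b-h_a$, where the $g_b$ are local primitives of the invariant forms on $E^M$. The extra terms make the cover smooth over $S$, and they do not affect the class. The resulting families are twisted forms of families of Moret-Bailly type.

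The second step passes from $B_S$ to $\Omega^1_S$. The bundle $F^*B_S$ is the ideal $I_S$ of the diagonal in its Frobenius neighborhood, and $\Omega^1_S=I_S/I_S^2$. A class with values in $\Omega^1_S$ need not lift to $I_S$. Nor can we argue by descending induction on the cohomological degree along a tower of covers, since the dimension grows in the tower. We therefore record the effect of the tower by a sequence of algebras on $S$ itself, and run the induction on their cotangent complexes. This proves Theorem \ref{mainthm:hodge}. Theorem \ref{mainthm:crys} follows by d\'evissage of the de Rham--Witt complex, and Theorem \ref{mainthm:line} is deduced in the last section.

\subsection*{Conventions}
Varieties are connected and defined over $k$. A subbundle is a locally split subsheaf of a vector bundle. On a projective variety we fix a very ample line bundle $\mO(1)$. For $a\gg0$, any vector bundle $V$ is a subbundle of some $\mO(a)^{\oplus N}$, because $V^\vee(a)$ is globally generated. Complexes are indexed cohomologically. Sheaves are Zariski sheaves, except on crystalline sites.

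\section{Exact forms on supersingular covers}\label{sec:B}

\subsection{Supersingular covers}
A composite of supersingular covers is a supersingular cover. Indeed, if $X'\ra E^{M'}\times X$ and $X\ra E^M\times S$ are finite universal homeomorphisms, then so is $X'\ra E^{M'+M}\times S$. We say that a cohomology class on $S$ \emph{dies} if it vanishes on some supersingular cover. The fiber product over $S$ of two supersingular covers is again one. Hence finitely many classes that die vanish on a common cover.

For a local function $g$ we write $[g]$ for its class in $B_S$. The module structure is $c\cdot[g]=[c^pg]$, and $[g]\mapsto dg$ embeds $B_S$ in $F_*\Omega^1_S$. A morphism $f: X\ra S$ of smooth varieties induces an $\mO_X$-linear map $f^*B_S\ra B_X$.

Since $E$ is supersingular, Frobenius vanishes on $H^1(E,\mO_E)$, so $H^0(E,B_E)\neq0$. A nonzero section of $B_E$ gives a nonzero global $1$-form on $E$, which has no zeros. Pulling it back along the projections, we obtain a section
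$$e=([g_1],\dots,[g_M])\in H^0(E^M,B_{E^M}^{\oplus M}).$$
Here the $g_b$ are local functions, and $dg_1,\dots,dg_M$ is a basis of $\Omega^1_{E^M}$ at every point.

\subsection{Adjoining $p$-th roots}

\begin{construction}\label{con:root}
Let $Q$ be a vector bundle of rank $r$ on a smooth variety $Z$, and let $s\in H^0(Z,Q\otimes B_Z)$. By the projection formula, $Q\otimes B_Z$ is the cokernel of the injective map
$$Q\lra F_*F^*Q,\qquad z\longmapsto z^{(p)},$$
which raises coordinates to the $p$-th power in any local basis. On an open cover $\{Z_\lambda\}$, lift $s$ to sections $s_\lambda$ of $F^*Q$. Then $s_\mu-s_\lambda=c_{\lambda\mu}^{(p)}$ for unique sections $c_{\lambda\mu}$ of $Q$, and these form a cocycle. Consider the closed subschemes $\{z^{(p)}=s_\lambda\}$ of the total spaces of the bundles $Q|_{Z_\lambda}$. They glue, by the translations $z\mapsto z+c_{\lambda\mu}$, to a scheme $Z(s)$ over $Z$.

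Locally $Z(s)$ is obtained by adjoining $p$-th roots of $r$ functions, so $Z(s)\ra Z$ is a finite flat universal homeomorphism. The pullback of $s$ to $Z(s)$ is zero.
\end{construction}

This is the usual description of torsors under the Frobenius kernel of a vector group, compare \cite{AM}.

\begin{lemma}\label{lemma:smooth}
Let $u:\mO_S^{\oplus M}\ra Q$ be a surjection of vector bundles on a smooth projective variety $S$, and let $q\in H^0(S,Q\otimes B_S)$. Put $Z=E^M\times S$ and
$$s=u(e)-q\in H^0(Z,Q\otimes B_Z),$$
where we omit pullbacks from the notation. Then $X=Z(s)$ is a supersingular cover of $S$, and $q=u(e)$ in $H^0(X,Q\otimes B_X)$.
\end{lemma}

\begin{proof}
Only the smoothness of $X\ra S$ needs proof. In a local basis of $Q$, write $u=(u_{ab})$ and $q=([h_1],\dots,[h_r])$, where $u_{ab}$ and $h_a$ are functions on $S$. Then $X$ is locally cut out in $\mathbb{A}^r\times E^M\times S$ by the equations
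$$z_a^p=\sum_{b=1}^M u_{ab}^p\,g_b-h_a,\qquad a=1,\dots,r.$$
Up to sign, their differentials relative to $S$ are the forms $\sum_b u_{ab}^p\,dg_b$. The matrix $(u_{ab})$ has rank $r$ at every point, hence so does $(u_{ab}^p)$. So these $r$ forms are independent at every point, and the Jacobian criterion applies.
\end{proof}

\subsection{The cohomology of $B_S$}

\begin{proof}[Proof of Lemma \ref{mainlemma:B}]
Embed $V$ as a subbundle of $G=\mO(a)^{\oplus N}$. We take $a\ge0$ so large that $G\otimes B_S$ has no higher cohomology. Put $Q=G/V$. The given class is the boundary of some $q\in H^{j-1}(S,Q\otimes B_S)$ for the exact sequence
$$0\lra V\otimes B_S\lra G\otimes B_S\lra Q\otimes B_S\lra0.$$
Boundary maps commute with pullback. If $j\ge2$, then $q$ dies by induction on $j$, and we are done.

Suppose that $j=1$. Choose a surjection $v:\mO_S^{\oplus M}\ra G$, and let $u$ be its composite with $G\ra Q$. On the cover $X$ of Lemma \ref{lemma:smooth} we have $q=u(e)$. This section lifts to $v(e)\in H^0(X,G\otimes B_X)$, so its boundary is zero.
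\end{proof}

Now consider the sheaf of rings
$$P_S=F^*F_*\mO_S=\mO_S\otimes_{\mO_S^p}\mO_S,$$
viewed as an $\mO_S$-algebra through the first factor. Multiplication gives an augmentation $P_S\ra\mO_S$, with kernel $I_S$. There are canonical isomorphisms
$$I_S\cong P_S/\mO_S=F^*B_S,\qquad I_S/I_S^2\cong\Omega^1_S.$$
A morphism $f: X\ra S$ induces a map of augmented algebras $f^*P_S\ra P_X$, compatible with both isomorphisms.

\begin{corollary}\label{cor:I}
Let $V$ be a vector bundle on a smooth projective variety $S$. For $j\ge1$, every class in $H^j(S,V\otimes I_S)$ dies.
\end{corollary}

\begin{proof}
We have $F_*(V\otimes I_S)=F_*V\otimes B_S$, and $F_*V$ is a vector bundle. Under this identification, pullback along $f: X\ra S$ is the composite
$$H^j(S,F_*V\otimes B_S)\lra H^j(X,f^*F_*V\otimes B_X)\lra H^j(X,F_*f^*V\otimes B_X).$$
Apply Lemma \ref{mainlemma:B} to the first map.
\end{proof}

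\begin{remark}
For $S=\PP^1$, one step already kills $H^1(\PP^1,\Omega^1)$. Here $B_S\cong\mO(-1)^{\oplus(p-1)}$ and $F_*\mO\cong\mO\oplus B_S$. The map $H^1(F_*\mO\otimes B_S)=H^1(I_S)\ra H^1(\Omega^1)\cong k$ is surjective because $S$ is a curve. As $H^1(B_S)=0$, it is surjective on $H^1(V\otimes B_S)$ for one of the summands $V=\mO(-1)$ of $F_*\mO$. In the proof of Lemma \ref{mainlemma:B} we may then take $G=\mO^{\oplus2}$ and $M=2$. So the class of a fiber can vanish in Hodge cohomology in relative dimension $2$. For Theorem \ref{mainthm:line} we do not try to minimize the dimension.
\end{remark}

\section{The Hodge cohomology of supersingular covers}\label{sec:hodge}

Throughout this section $S$ is a smooth projective variety.

\subsection{Truncated algebras}

\begin{definition}
A \emph{truncated algebra} on $S$ is an augmented commutative $\mO_S$-algebra $P=\mO_S\oplus I$ that is locally isomorphic, as an augmented algebra, to
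$$\mO_S[\xi_1,\dots,\xi_r]/(\xi_1^p,\dots,\xi_r^p).$$
We put $\Omega(P)=I/I^2$.
\end{definition}

Both $I$ and $\Omega(P)$ are vector bundles, and $x^p=0$ for every local section $x$ of $I$. The algebra $P_S$ is truncated: if $t_1,\dots,t_r$ are \'etale coordinates, take $\xi_i=1\otimes t_i-t_i\otimes1$.

\begin{construction}
For an $\mO_S$-module $G$, let $T(G)=\bigoplus_{i\ge1}\Sym^iG$ be the free non-unital commutative algebra on $G$. Write $T^\nu$ for the $\nu$-fold iterate of the functor $T$. Let $P=\mO_S\oplus I$ be a truncated algebra. The bar construction for the monad $T$ is a simplicial augmented algebra $A_\bullet$ with
$$A_\nu=\mO_S\oplus T^{\nu+1}I=\Sym(T^\nu I).$$
It is a resolution of $P$, and its terms are polynomial algebras over any affine open on which $I$ is free. Its indecomposables form a simplicial module. Let $L(P)$ be the associated complex. Thus
$$L(P)^{-\nu}=T^\nu I\qquad(\nu\ge0),$$
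and $L(P)$ is a model for $\LL_{P/\mO_S}\otimes^{\LL}_P\mO_S$, where $\LL_{P/\mO_S}$ is the cotangent complex \cite{Quillen}. A morphism $P\ra P'$ induces a map of complexes, given in degree $-\nu$ by applying $T^\nu$ to $I\ra I'$.
\end{construction}

\begin{lemma}\label{lemma:cotangent}
There are isomorphisms, functorial in the truncated algebra $P$,
$$\mH^0(L(P))\cong\Omega(P),\qquad \mH^{-1}(L(P))\cong F^*\Omega(P).$$
The other cohomology sheaves of $L(P)$ vanish.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $A_0=\Sym(I)\ra P$, and let $\fm\supset J$ be the augmentation ideal of $A_0$. For $x\in I$, denote by $\langle x\rangle\in\fm$ the corresponding element of degree $1$. Locally $I$ has a basis consisting of the monomials $\xi^\alpha$ with $\alpha\ne0$ and $0\le\alpha_i<p$. Then $A_0$ is the polynomial algebra on
$$x_i=\langle\xi_i\rangle\qquad\text{and}\qquad y_\alpha=\langle\xi^\alpha\rangle-x^\alpha\quad(|\alpha|\ge2),$$
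and $J$ is generated by the regular sequence formed by the $x_i^p$ and the $y_\alpha$. Therefore $L(P)$ is canonically quasi-isomorphic to the complex
$$J/\fm J\lra\fm/\fm^2=I$$
in degrees $-1$ and $0$. Its cokernel is $I/I^2$. The module $J/\fm J$ is free on the $x_i^p$ and the $y_\alpha$, and the kernel is free on the $x_i^p$.

The map $x\mapsto\langle x\rangle^p$ from $I$ to $J$ is additive and $p$-linear, so it defines a functorial linear map $F^*I\ra J/\fm J$. For $x,y\in I$ we have
$$\langle xy\rangle^p=\big(\langle xy\rangle-\langle x\rangle\langle y\rangle\big)^p+\langle x\rangle^p\langle y\rangle^p\in J^2\subset\fm J.$$
So the map factors through $F^*\Omega(P)$. It takes the basis given by the $\xi_i$ to the basis $x_i^p$ of the kernel.
\end{proof}

\subsection{A vanishing lemma}

\begin{lemma}\label{lemma:vanishing}
Let $P_0\ra P_1\ra\cdots$ be morphisms of truncated algebras on $S$, with augmentation ideals $I_m$. Suppose that each map of modules $I_m\ra I_{m+1}$ factors through a finite direct sum $G_m$ of copies of $\mO(a_m)$, where $a_m\ra\infty$. Then
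$$\varinjlim_m H^j(S,V\otimes\Omega(P_m))=0$$
for every vector bundle $V$ and every $j\ge1$.
\end{lemma}

\begin{proof}
Let $L=\varinjlim L(P_m)$ and $\Omega=\varinjlim\Omega(P_m)$. Cohomology on $S$ commutes with filtered colimits, so we must show that $H^j(S,V\otimes\Omega)=0$.

The map $T^\nu I_m\ra T^\nu I_{m+1}$ factors through $T^\nu G_m$, which is a direct sum of line bundles $\mO(ia_m)$ with $i\ge1$. By Serre vanishing, $V\otimes T^\nu G_m$ has no higher cohomology once $m$ is large. Hence no term of $V\otimes L$ has higher cohomology. We compute hypercohomology with the alternating \v{C}ech complex of a finite affine cover, which has bounded length. It follows that $R\Gamma(S,V\otimes L)$ is represented by the complex of global sections of $V\otimes L$. That complex lives in degrees $\le0$, so
$$H^j(S,V\otimes L)=0\qquad(j\ge1).$$

By Lemma \ref{lemma:cotangent} there is an exact triangle $F^*\Omega[1]\ra L\ra\Omega$. For $j\ge1$ it gives an injection
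$$H^j(S,V\otimes\Omega)\hookrightarrow H^{j+2}(S,V\otimes F^*\Omega)=H^{j+2}(S,F_*V\otimes\Omega).$$
Since $F_*V$ is again a vector bundle, we may iterate. The target vanishes as soon as its degree exceeds $\dim S$.
\end{proof}

\subsection{The tower of covers}

\begin{proposition}\label{prop:tower}
There exist
\begin{itemize}[--]
\item truncated algebras $P_S=P_0\ra P_1\ra\cdots$ on $S$ satisfying the hypothesis of Lemma \ref{lemma:vanishing},
\item supersingular covers $f_m: X_m\ra S$, and
\item maps of augmented algebras $w_m: f_m^*P_m\ra P_{X_m}$,
\end{itemize}
such that the composite $f_m^*P_0\ra f_m^*P_m\ra P_{X_m}$ is the map induced by $f_m$.
\end{proposition}

\begin{proof}
Take $X_0=S$ and $w_0=\mathrm{id}$. Suppose that $P_m$, $X_m$ and $w_m$ have been constructed. Choose $a_m\ge m$ and an exact sequence of vector bundles on $S$
$$0\lra I_m\lra G_m\lra Q_m\lra0,$$
with $G_m$ a direct sum of copies of $\mO(a_m)$. Pull it back to $X_m$ and push it out along $w_m: f_m^*I_m\ra I_{X_m}$. This gives an extension class in $H^1(X_m,f_m^*Q_m^\vee\otimes I_{X_m})$. By Corollary \ref{cor:I}, applied to $X_m$, the class vanishes on a supersingular cover $X_{m+1}\ra X_m$. This means that the map $f_{m+1}^*I_m\ra I_{X_{m+1}}$ induced by $w_m$ extends to a linear map
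$$\gamma: f_{m+1}^*G_m\lra I_{X_{m+1}}.$$

Define an algebra on $S$ by
$$P_{m+1}=\big(P_m\otimes\Sym G_m\big)\big/\big(x\otimes1-1\otimes x,\ 1\otimes y^p\ :\ x\in I_m,\ y\in G_m\big),$$
with the augmentation that kills $I_m$ and $G_m$. A local splitting $G_m\cong I_m\oplus Q_m$ identifies $P_{m+1}$ with
$$P_m\otimes\big(\Sym Q_m/(y^p: y\in Q_m)\big).$$
Hence $P_{m+1}$ is a truncated algebra. By construction $I_m\ra I_{m+1}$ factors through $G_m$.

Finally, $w_m$ and $\gamma$ define a map of algebras $f_{m+1}^*(P_m\otimes\Sym G_m)\ra P_{X_{m+1}}$. It kills the first set of relations because $\gamma$ extends $w_m$. It kills the second because $p$-th powers vanish in $I_{X_{m+1}}$. We let $w_{m+1}$ be the induced map. It extends the pullback of $w_m$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:hodge}]
Take indecomposables in Proposition \ref{prop:tower}. The natural map $f_m^*\Omega^1_S\ra\Omega^1_{X_m}$ then factors as
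$$f_m^*\Omega^1_S=f_m^*\Omega(P_0)\lra f_m^*\Omega(P_m)\lra\Omega^1_{X_m}.$$
So for any vector bundle $V'$ on $S$, pullback from $H^j(S,V'\otimes\Omega^1_S)$ to $X_m$ factors through $H^j(S,V'\otimes\Omega(P_m))$. By Lemma \ref{lemma:vanishing}, every class in $H^j(S,V'\otimes\Omega^1_S)$ with $j\ge1$ dies.

Now choose an exact sequence of vector bundles
$$0\lra\Omega^1_S\lra G=\mO(a)^{\oplus N}\lra Q\lra0,$$
with $a$ so large that $H^j(S,V(ia))=0$ for all $i,j\ge1$. By the previous paragraph, its class in $H^1(S,Q^\vee\otimes\Omega^1_S)$ vanishes on a supersingular cover $f: X\ra S$. Hence $f^*\Omega^1_S\ra\Omega^1_X$ extends to $f^*G$, and $f^*\Omega^i_S\ra\Omega^i_X$ factors through $f^*\wedge^iG$. The map in the theorem therefore factors through $H^j(S,V\otimes\wedge^iG)$. This group is zero for $i,j\ge1$, since $\wedge^iG$ is a direct sum of copies of $\mO(ia)$.
\end{proof}

\begin{remark}
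Applying Theorem \ref{mainthm:hodge} to the Atiyah class shows that every vector bundle on $S$, ample or not, admits a connection after pullback along some smooth projective cover.
\end{remark}

\section{The crystalline cohomology of supersingular covers}\label{sec:crys}

\subsection{Effaceable sheaves}
By a \emph{natural sheaf} $\mF$ we mean an abelian sheaf $\mF_S$ on each smooth projective variety $S$, together with pullback maps $f^{-1}\mF_S\ra\mF_X$ compatible with composition.

\begin{definition}
A natural sheaf $\mF$ is \emph{effaceable} if, for every smooth projective variety $S$ and every $j\ge1$, every class in $H^j(S,\mF_S)$ dies.
\end{definition}

We have shown that $B$ is effaceable, and that $\Omega^i$ is effaceable for $i\ge1$.

\begin{lemma}\label{lemma:devissage}
Let $0\ra\mF'\ra\mF\ra\mF''\ra0$ be an exact sequence of natural sheaves with $\mF'$ effaceable. Then $\mF$ is effaceable if and only if $\mF''$ is.
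\end{lemma}

\begin{proof}
Let $j\ge1$. Suppose that $\mF''$ is effaceable. On a first cover, a class in $H^j(\mF)$ comes from $H^j(\mF')$, and on a second cover it vanishes. Suppose instead that $\mF$ is effaceable. The boundary in $H^{j+1}(\mF')$ of a class in $H^j(\mF'')$ vanishes on a first cover. There the class comes from $H^j(\mF)$, so it vanishes on a second cover.
\end{proof}

We use the following facts about the de Rham--Witt complex of a smooth variety. All the maps in them are compatible with pullback.
\begin{enumerate}[(i)]
\item Put $B_0\Omega^i=0$ and $Z_0\Omega^i=\Omega^i$, and let $B_1\Omega^i$ and $Z_1\Omega^i$ be the sheaves of exact and of closed forms. The iterated boundaries and cycles are defined by the Cartier operator $C$ and fit in exact sequences \cite[0.2.2]{Illusie}
\begin{gather*}
0\lra B_1\Omega^i\lra B_{r+1}\Omega^i\xrightarrow{\ C\ }B_r\Omega^i\lra0,\\
0\lra B_1\Omega^i\lra Z_{r+1}\Omega^i\xrightarrow{\ C\ }Z_r\Omega^i\lra0.
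\end{gather*}
\item The kernel $\mathrm{gr}^rW\Omega^i$ of the surjection $W_{r+1}\Omega^i\ra W_r\Omega^i$ fits in an exact sequence \cite[I.3.9]{Illusie}
$$0\lra\Omega^i/B_r\Omega^i\lra\mathrm{gr}^rW\Omega^i\lra\Omega^{i-1}/Z_r\Omega^{i-1}\lra0.$$
\item The complex $W_n\Omega^\bullet_S$ computes $H^*(S/W_n)$ \cite[II.1.4]{Illusie}. Its $i$-th cohomology sheaf is isomorphic to $W_n\Omega^i_S$, by the higher Cartier isomorphism \cite[III.1.4]{IR}. This gives the conjugate spectral sequence
\begin{equation}\label{eq:conj}
E_2^{j,i}=H^j(S,W_n\Omega^i_S)\Longrightarrow H^{i+j}(S/W_n),
\end{equation}
which is also compatible with the absolute Frobenius of $S$.
\end{enumerate}

\begin{proposition}\label{prop:witt}
For $n\ge1$ and $i\ge1$, the sheaf $W_n\Omega^i$ is effaceable. For $N\ge1$, so is the cokernel of the Frobenius $F^N: W_n\mO\ra W_n\mO$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lemma:devissage} at each step. The sheaf $B_1\Omega^1\cong B$ is effaceable. If $B_1\Omega^i$ is effaceable for some $i\ge1$, then so is $Z_1\Omega^i$ by (i), and hence so is $B_1\Omega^{i+1}\cong\Omega^i/Z_1\Omega^i$. Thus $B_1\Omega^i$ is effaceable for all $i\ge1$. By (i) and induction on $r$, the sheaves $B_r\Omega^i$ and $Z_r\Omega^i$ are effaceable for $i\ge1$. So are the quotients of $\Omega^i$ by them.

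In degree $0$ we have $\mO/Z_r\mO=\mO/\mO^{p^r}$. This is an iterated extension of copies of $\mO/\mO^p=B$, so it is effaceable. The first assertion now follows from (ii). For the second, the Verschiebung filtration exhibits the cokernel of $F^N$ as an iterated extension of copies of $\mO/\mO^{p^N}$.
\end{proof}

\subsection{The classes that die}

\begin{lemma}\label{lemma:nilpotent}
Let $m\ge2$. Every class in $H^m(S,W_n\mO_S)$ that is killed by a power of Frobenius dies.
\end{lemma}

\begin{proof}
The map $F^N$ is injective on $W_n\mO_S$. A class killed by $F^N$ is therefore the boundary of a class in $H^{m-1}$ of its cokernel. As $m-1\ge1$, Proposition \ref{prop:witt} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:crys}]
Let $\Fil^\bullet$ be the decreasing filtration on $H^m(S/W_n)$ given by \eqref{eq:conj}. The step $\Fil^1$ is the kernel of the edge map to $H^0(S,W_n\Omega^m_S)$, so it consists of the classes satisfying (a). The step $\Fil^m$ is the image of $H^m(S,W_n\mO_S)$.

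\emph{Sufficiency.} Let $x$ satisfy (a) and (b). Suppose that $x\in\Fil^j$ with $1\le j\le m-1$. Its image in $\Fil^j/\Fil^{j+1}$ is represented by a class in $H^j(S,W_n\Omega^{m-j}_S)$, which dies by Proposition \ref{prop:witt}. So on a supersingular cover $x$ lies in $\Fil^{j+1}$. Repeating this, we may replace $S$ by a supersingular cover and assume that $x$ is the image of some $y\in H^m(S,W_n\mO_S)$.

Both $H^m(S,W_n\mO_S)$ and $H^m(S/W_n)$ are $W$-modules of finite length with a semilinear Frobenius. By Fitting's lemma, each is the direct sum of a part on which Frobenius is nilpotent and a part on which it is bijective. The edge map commutes with Frobenius, so it respects these decompositions. By (b) we may replace $y$ by its nilpotent component. Then $y$ dies by Lemma \ref{lemma:nilpotent}, and hence so does $x$.

\emph{Necessity.} Let $x$ vanish on a supersingular cover $f: X\ra S$. The map $f$ has sections \'etale locally on $S$, and $W_n\Omega^m$ is an \'etale sheaf. So $f^*$ is injective on $H^0(S,W_n\Omega^m_S)$, which proves (a).

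Next let $\pi: X\ra Z=E^M\times S$ be a finite universal homeomorphism over $S$. The extension of function fields is purely inseparable and $Z$ is normal, so $\mO_X^{p^N}\subset\mO_Z$ for some $N$. Thus $F_Z^N$ factors through $\pi$, and the pullback of $x$ to $Z$ is killed by $\varphi^N$. Restricting to $\{0\}\times S$ gives (b).

\emph{Chern classes.} The classes of degree $\ge2$ satisfying (a) and (b) span a finitely generated $W_n$-module, so they all vanish on one supersingular cover $X$. For $r\ge1$, the class $c_r(V)$ of a vector bundle $V$ satisfies (a) because $V$ is locally trivial. It satisfies (b) because $\varphi(c_r(V))=p^rc_r(V)$. Finally, the kernel of $H^*(X/W)\ra H^*(X/W_n)$ is $p^nH^*(X/W)$, by the universal coefficient sequence.
\end{proof}

\begin{remark}
The proof shows that (a) is necessary for $x$ to vanish on any smooth surjective cover of $S$. So if $\varphi$ is nilpotent on $H^m(S/W_n)$, supersingular covers kill every class that any smooth cover kills, proper or not.
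\end{remark}

\section{Families over the projective line}\label{sec:line}

We use two standard properties of crystalline cohomology (see \cite{Berthelot}, \cite{BI} and \cite{Gros}).
\begin{itemize}[--]
\item If $\iota: D\ra Y$ is a smooth divisor in a smooth projective variety, there is a Gysin map $\iota_*$, compatible with traces, such that $\iota_*\iota^*y=c_1(\mO(D))\cup y$.
\item If $\rho: D\ra X$ is the projective bundle of a vector bundle of rank $c$, then $R\rho_{\crys*}\mO\cong\bigoplus_{i=0}^{c-1}\mO[-2i]$ via the powers of the tautological class.
\end{itemize}
Let $h=c_1(\mO(1))$. It generates $H^2(\PP^1/W)\cong W$ and $H^2(\PP^1/W_n)\cong W_n$.

\subsection{The edge map}

\begin{lemma}\label{lemma:R0}
If $f: X\ra\PP^1$ is smooth and projective with connected fibers, then $R^0f_{\crys*}\mO=\mO$ on $(\PP^1/W_n)_{\crys}$.
\end{lemma}

\begin{proof}
By the finiteness and base change theorems \cite[\S7]{BO}, the complex $Rf_{\crys*}\mO$ is a crystal in perfect complexes, whose derived fiber at $t\in\PP^1(k)$ is $R\Gamma_{\mathrm{dR}}(X_t)$. Since $H^0_{\mathrm{dR}}(X_t)=k$, the cone of $\mO\ra Rf_{\crys*}\mO$ has derived fibers in degrees $\ge1$. Its value on the lift $\PP^1_{W_n}$ therefore has Tor amplitude in degrees $\ge1$. By base change the same holds on every thickening.
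\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:line}, parts (1) and (2)]
By Theorem \ref{mainthm:crys} there is a supersingular cover $f: X\ra\PP^1$ with $f^*h=p^nz$ for some $z\in H^2(X/W)$. By Lemma \ref{lemma:R0} we have $E_2^{2,0}=H^2(\PP^1/W_n)$, and there is an exact sequence
$$E_2^{0,1}\xrightarrow{\ d_2\ }H^2(\PP^1/W_n)\xrightarrow{\ f^*\ }H^2(X/W_n).$$
The second map is zero, which proves (1). For $y\in H^{2d}(X/W)$ we have
$$\Tr_{X_t}(y|_{X_t})=\Tr_X(f^*h\cup y)=p^n\Tr_X(z\cup y),$$
which proves (2).
\end{proof}

\subsection{Families of rational varieties}
It remains to prove the last assertion of Theorem \ref{mainthm:line}. Keep $f: X\ra\PP^1$ as above. Choose a closed embedding $X\subset\PP^N\times\PP^1$ over $\PP^1$ with $N\ge d+2$. Let $Y$ be the blowup along $X$, and let $g: Y\ra\PP^1$ be the projection.

\begin{theorem}
The morphism $g$ is smooth and projective, its fibers are rational, and it has a section. In its spectral sequence \eqref{eq:leray}, the image of $d_2: E_2^{0,3}\ra E_2^{2,2}$ contains a free $W_n$-module of rank one.
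\end{theorem}

\begin{proof}
Since $X$ is smooth over $\PP^1$, the morphism $g$ is smooth and $Y_t$ is the blowup of $\PP^N$ along $X_t$. As $N>\dim X$, some point of $\PP^N$ lies outside the image of $X$. Such a point gives a section of $g$.

Let $\iota: D\ra Y$ be the exceptional divisor, let $\rho: D\ra X$ be its projection, and put $\delta=c_1(\mO(D))\in H^2(Y/W_n)$. Then
\begin{equation}\label{eq:product}
\delta\cup g^*h=\iota_*\rho^*f^*h=0\qquad\text{in }H^4(Y/W_n).
\end{equation}
Let $\bar\delta\in E_2^{0,2}$ be the image of $\delta$. The spectral sequence is a module over $H^*(\PP^1/W_n)$. Hence $h\bar\delta\in E_2^{2,2}$ is a permanent cycle, and its class in $E_\infty^{2,2}$ is that of $\delta\cup g^*h$. By \eqref{eq:product} it is a boundary. The only differential that can hit it is $d_2: E_2^{0,3}\ra E_2^{2,2}$.

We finish by showing that $h\bar\delta$ generates a free $W_n$-module. The codimension of $X$ is at least $2$, and $-\iota^*\delta$ is the tautological class of the projective bundle $D$. Restriction to $D$, the projective bundle formula and Lemma \ref{lemma:R0} give a map of sheaves
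$$R^2g_{\crys*}\mO\lra R^2(f\rho)_{\crys*}\mO\cong R^2f_{\crys*}\mO\oplus R^0f_{\crys*}\mO\lra\mO,$$
which sends $\bar\delta$ to $-1$. The induced map $E_2^{2,2}\ra H^2(\PP^1/W_n)\cong W_n$ sends $h\bar\delta$ to the generator $-h$.
\end{proof}

\end{document}
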